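\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IN}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dZ}{{\downarrow}\IZ}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[First countable paratopological and semitopological groups]{On the subspaces and submetrizability of first countable\\ paratopological and semitopological groups}
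\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the subspaces of first countable paratopological groups. A space embeds into a Hausdorff group of this kind if and only if it is quasi-metrizable and submetrizable. It embeds into a regular one if and only if its topology is generated by a quasi-metric which is the supremum of a sequence of continuous quasi-pseudometrics. Such groups need not be subparacompact. We construct a regular separable first countable paratopological group with no weaker metrizable semigroup topology, thus solving a problem of Arhangel'skii and Tkachenko. Also we show that the Banakh--Ravsky submetrizability theorem fails for separately continuous multiplication: there is a zero-dimensional Moore quasitopological group which is not submetrizable, and an infinite Moore quasitopological group on which all continuous real-valued functions are constant.
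\end{abstract}
\maketitle

\section*{Introduction}

Our starting point is the following problem: {\em What remains of the Birkhoff--Kakutani metrization theorem when the group operations are only partly continuous?} A space embeds into a first countable Hausdorff topological group if and only if it is metrizable. For a first countable Hausdorff paratopological group $G$ several weaker properties have been established. Ravsky \cite{Rav} showed that $G$ is quasi-metrizable, Liu \cite{Liu} that it has a regular $G_\delta$-diagonal, and Lin and Liu \cite{LL} that it is submetrizable if it is abelian. Banakh and Ravsky \cite{BR}, \cite{BRs} then solved a problem of Arhangel'skii \cite[3.11]{Ar} by proving that $G$ is always submetrizable. In \cite{BRq} they showed that for a regular $G$ the quasi-metric can be made continuous in the second variable. These results leave three questions, which we answer in this paper.

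The first question is whether there are any further restrictions. In the Hausdorff case there are no further hereditary ones: {\em every quasi-metrizable submetrizable space is a closed subspace of a first countable Hausdorff abelian paratopological group} (Theorem~\ref{t:H}). In the regular case a new restriction appears: {\em a space embeds into a first countable regular paratopological group if and only if its topology is generated by a quasi-metric which is the supremum of a sequence of continuous quasi-pseudometrics} (Theorem~\ref{t:R}). Consequently, each such group is cometrizable and is homeomorphic to a closed subspace of an abelian one. The proof turns the quasi-Roelcke uniformity of \cite{BR} into a scale of quasi-pseudometrics, in which one of the two sides becomes more and more expensive. On the other hand, these groups can fail even very weak covering properties. In particular, they need not be subparacompact (Theorem~\ref{t:cov}).

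The second question is whether the weaker metrizable topology can be chosen to keep the multiplication continuous. Arhangel'skii and Tkachenko \cite[Open Problem 3.4.3]{AT} asked whether each regular $\w$-narrow first countable paratopological group admits a continuous isomorphism onto a regular, or at least Hausdorff, second countable paratopological group. By \cite{LL} this is so for groups with small invariant neighborhoods. Theorem~\ref{t:mat} gives a negative answer in general.

The third question is whether separate continuity of the multiplication suffices for submetrizability. To the best of our knowledge it goes back to \cite{Ar}, as does the question on subparacompactness. First countable Hausdorff semitopological groups have $G_\delta$-diagonals \cite[\S5.7]{AT}, and weaker semimetrizable topologies on them were studied by Lin and Qi \cite{LQ}. We construct {\em a zero-dimensional Moore quasitopological group of cardinality $\w_1$ which is not submetrizable}, has no regular $G_\delta$-diagonal and is not Dieudonn\'e complete (Theorem~\ref{t:G}). The same method gives a Moore quasitopological group with only constant continuous real-valued functions (Theorem~\ref{t:rigid}). A regular quasitopological group with this last property, but without first countability, was found by Reznichenko and Tkachenko \cite{RT}.

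Section~\ref{s1} fixes the terminology. The characterizations are prepared in Sections~\ref{s2} and \ref{s3} and proved in Section~\ref{s4}. Sections~\ref{s5} and \ref{s6} contain the counterexamples. Apart from Corollary~\ref{c:OCA}, no additional set-theoretic assumptions are used.

\section{Preliminaries}\label{s1}

We write $\w=\{0,1,\dots\}$ and $\IN=\{1,2,\dots\}$, and identify $n\in\w$ with $\{0,\dots,n-1\}$. Inequalities between functions are understood pointwise.

\subsection{Topological spaces}
Regular and zero-dimensional spaces are assumed to be $T_1$.

A {\em quasi-pseudometric} on $X$ is a function $\rho:X\times X\to[0,\infty)$ which vanishes on the diagonal and satisfies $\rho(x,z)\le\rho(x,y)+\rho(y,z)$. It is a {\em quasi-metric} if it vanishes only on the diagonal. It {\em generates} the topology in which the balls $\{y:\rho(x,y)<\e\}$ form a neighborhood base at $x$. A quasi-pseudometric on a space $X$ is {\em continuous} if it is continuous on $X\times X$. By the triangle inequality, this happens if and only if $\lim_{y\to x}(\rho(x,y)+\rho(y,x))=0$ for every $x\in X$.

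We say that a space $X$ is
\begin{itemize}
\item {\em quasi-metrizable} if its topology is generated by a quasi-metric;
\item {\em submetrizable} if it carries a continuous metric;
\item {\em cometrizable} if it carries a continuous metric $d$ such that each point has a neighborhood base consisting of $d$-closed sets;
\item {\em Moore} if it is regular and has a sequence of open covers whose stars at any point form a neighborhood base at that point;
\item {\em Dieudonn\'e complete} if it is Tychonoff and is complete in the uniformity generated by all continuous pseudometrics;
\item {\em countably metacompact} if for any decreasing sequence of closed sets $F_k$ with empty intersection there are open sets $O_k\supset F_k$ with empty intersection;
\item {\em weakly submetalindel\"of} if each open cover has an open refinement $\bigcup_{k\in\w}\V_k$ such that for each $x\in X$ and some $k$ the family $\{V\in\V_k:x\in V\}$ is non-empty and countable;
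\item a {\em $D$-space} if for any open sets $O_x\ni x$, $x\in X$, there is a closed discrete set $D\subset X$ with $X=\bigcup_{x\in D}O_x$.
\end{itemize}
The last three properties pass to closed subspaces. Subparacompact spaces and metacompact spaces are countably metacompact and weakly submetalindel\"of, see \cite{Bur}.

As in \cite{BRs}, we denote by $sm(X)$ the least number of continuous pseudometrics needed to separate the points of $X$, and by $\overline\Delta(X)$ the least number of open neighborhoods of the diagonal of $X\times X$ whose closures intersect in the diagonal. One has $\overline\Delta(X)\le sm(X)\cdot\w$. If $\overline\Delta(X)\le\w$, then $X$ is said to have a {\em regular $G_\delta$-diagonal}.

\subsection{Groups and monoids}
A group with a topology is {\em semitopological} if its multiplication is separately continuous, {\em quasitopological} if in addition its inversion is continuous, and {\em paratopological} if its multiplication is jointly continuous. A semitopological group $G$ is {\em $\w$-narrow} if for each neighborhood $U$ of the unit $e$ there is a countable set $A$ with $AU=UA=G$. If $C$ is dense in $G$, then $C^{-1}U=UC^{-1}=G$. So separable groups are $\w$-narrow.

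A topological monoid $S$ has {\em open shifts} \cite{BR} if all maps $x\mapsto axb$ are open. In this case, as $U$ runs over the neighborhoods of $e$, the sets $xU$ form a neighborhood base at $x$, and so do the sets $Ux$.

\section{Sup-continuous quasi-metrics}\label{s2}

In this section we introduce the quasi-metrics that appear in our characterization, and describe universal spaces for them.

\begin{definition}
A quasi-metric $\rho$ on a topological space is {\em sup-continuous} if $\rho=\sup_{n\in\IN}\rho_n$ for some continuous quasi-pseudometrics $\rho_n$.
\end{definition}

For example, the topology of the Sorgenfrey line is generated by the supremum of the continuous quasi-pseudometrics $\min\{1,\max\{y-x,n(x-y)\}\}$.

For a non-empty set $Z$ let $E_Z$ be the additive group of bounded functions $f:Z\times\IN\to\IR$, and put
$$p(f)=\sup_{z\in Z}\,\sup_{n\in\IN}\,\max\big\{f(z,n),-\tfrac1nf(z,n)\big\}.$$
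The function $p$ is non-negative and subadditive. So the quasi-metric $(f,g)\mapsto p(g-f)$ turns $E_Z$ into a first countable abelian paratopological group. Since $|f(z,n)|\le n\,p(f)$, its topology contains the topology of pointwise convergence. The sets $\{f:p(f)\le\e\}$ are closed in the latter topology, so $E_Z$ is regular.

\begin{proposition}\label{p:sup}
If the topology of a non-empty space $X$ is generated by a sup-continuous quasi-metric, then
\begin{enumerate}
\item $X$ is cometrizable;
\item $X$ embeds into $E_Z$ for any dense set $Z\subset X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho=\sup_n\rho_n$ generate the topology, where the $\rho_n$ are continuous quasi-pseudometrics. After truncation we can assume that $\rho\le1$.
\smallskip

1. The function $d(x,y)=\sup_n\frac1n\max\{\rho_n(x,y),\rho_n(y,x)\}$ is a metric. It is continuous, being a uniform limit of continuous functions. Each $\rho_n$ is $d$-continuous, so the neighborhoods $\{y:\rho(x,y)\le\e\}=\bigcap_n\{y:\rho_n(x,y)\le\e\}$ of $x$ are $d$-closed.
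\smallskip

2. Consider the Kuratowski-type map $\varphi:X\to E_Z$ given by $\varphi(x)(z,n)=\rho_n(z,x)$. We have $\sup_{z\in Z}(\rho_n(z,y)-\rho_n(z,x))=\rho_n(x,y)$: the triangle inequality gives one estimate, and letting $z\to x$ gives the other. Hence
$$p(\varphi(y)-\varphi(x))=\max\big\{\rho(x,y),\ \sup\nolimits_n\tfrac1n\rho_n(y,x)\big\}.$$
This number lies between $\rho(x,y)$ and $\max\{\rho(x,y),d(x,y)\}$. Since $\rho$ generates the topology and $d$ is continuous, $\varphi$ is an embedding.
\end{proof}

\section{Quasi-metrics on topological monoids}\label{s3}

Here we construct sup-continuous quasi-metrics on monoids. We begin with the classical chain lemma, cf.\ \cite{Rav}.

\begin{lemma}\label{l:N}
On each first countable topological monoid $S$ there is a function $N:S\to[0,1]$ such that $N(e)=0$, $N(uv)\le N(u)+N(v)$ for all $u,v\in S$, and the sets $B_\e=\{u:N(u)<\e\}$ form a neighborhood base at $e$.
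\end{lemma}

\begin{proof}
Choose a neighborhood base $(U_n)_{n\in\w}$ at $e$ with $U_0=S$ and $U_{n+1}^3\subset U_n$. Let $N(u)$ be the infimum of the sums $\sigma=\sum_{i=1}^k2^{-n_i}$ such that $u\in U_{n_1}\cdots U_{n_k}$. Then $N$ is subadditive and $N\le2^{-n}$ on $U_n$.

It remains to show that $\sigma<2^{-n}$ implies $U_{n_1}\cdots U_{n_k}\subset U_n$. We use induction on $k$, the empty product being $\{e\}$. Take the least $j$ with $\sum_{i\le j}2^{-n_i}>\sigma/2$. The sums over $i<j$ and over $i>j$ are less than $2^{-n-1}$, and $n_j\ge n+1$. So the product lies in $U_{n+1}^3\subset U_n$.
\end{proof}

The first item of the next theorem is known \cite{Rav}, \cite{BR}, \cite{BRq}. It is included because the proof of the second item yields it as well.

\begin{theorem}\label{t:mon}
Let $S$ be a first countable Hausdorff topological monoid with open shifts.
\begin{enumerate}
\item The space $S$ is quasi-metrizable and submetrizable.
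\item If $S$ is regular, then its topology is generated by a sup-continuous quasi-metric, which is left-invariant if $S$ is a group.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ and $B_\e$ be given by Lemma~\ref{l:N}. For $n\in\IN$ put
$$\rho_n(x,y)=\inf\big(\{1\}\cup\{N(u)+nN(v):u,v\in S,\ xu=vy\}\big).$$
If $xu=vy$ and $yu'=v'z$, then $x(uu')=vyu'=(vv')z$. So $\rho_n$ is a quasi-pseudometric. Moreover, $\rho_n(x,xu)\le N(u)$ and $\rho_n(vx,x)\le nN(v)$. Thus $\rho_n(x,y)<\e$ and $\rho_n(y,x)<\e$ for all $y$ in the neighborhood $xB_\e\cap B_{\e/n}x$ of $x$, which shows that $\rho_n$ is continuous.

Let $\rho=\sup_n\rho_n$. We claim that for $x\in S$ and $0<\e\le1$
\begin{equation}\label{eq}
xB_\e\subset\{y:\rho(x,y)<\e\}\subset\overline{xB_\e}\subset\{y:\rho(x,y)\le\e\}.
\end{equation}
The first inclusion follows from $\rho(x,xu)\le N(u)$. It implies the third one, since the last set is closed. To prove the second, assume that $\rho(x,y)<\e$. For each $n$ there are $u\in B_\e$ and $v\in B_{1/n}$ with $xu=vy$. So each neighborhood $B_{1/n}y$ of $y$ meets $xB_\e$.

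Since $S$ is Hausdorff, \eqref{eq} shows that $\rho$ is a quasi-metric.
\smallskip

1. The function $\sup_n\frac1n\max\{\rho_n(x,y),\rho_n(y,x)\}$ is a continuous metric on $S$. The function $q(x,y)=\inf(\{1\}\cup\{N(u):y=xu\})$ is a quasi-metric whose balls of radius $\e\le1$ are the sets $xB_\e$. So $q$ generates the topology of $S$.
\smallskip

2. If $S$ is regular, then $\rho$ generates its topology by \eqref{eq}. Also \eqref{eq} gives $\rho(x,y)=\inf\{\e>0:y\in\overline{xB_\e}\}$. In a group this expression is left-invariant.
\end{proof}

\section{Subspaces of first countable paratopological groups}\label{s4}

In this section we prove the two characterizations. To get closed embeddings we use the Arens--Eells theorem in the form given by Michael \cite{Mic}: each metric space is isometric to a closed linearly independent subset of a normed space.

\begin{lemma}\label{l:closed}
If a submetrizable space $X$ embeds into a first countable abelian paratopological group $E$, then $X$ is homeomorphic to a closed subspace of a first countable Hausdorff abelian paratopological group, which is regular if $E$ is regular.
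\end{lemma}

\begin{proof}
Let $\varphi:X\to E$ be an embedding. By the Arens--Eells theorem, there is a continuous injective map $\psi$ of $X$ onto a closed linearly independent subset of a normed space $L$. The set $Y=\{(\varphi(x),\psi(x)):x\in X\}$ is homeomorphic to $X$. Let $H$ be the subgroup of $E\times L$ generated by $Y$. By linear independence, the continuous projection $\pi:H\to L$ is injective. Hence $H$ is Hausdorff and $Y=\pi^{-1}(\psi(X))$ is closed in $H$. First countability and regularity are inherited from $E\times L$.
\end{proof}

\begin{theorem}\label{t:H}
For a non-empty space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to a closed subspace of a first countable Hausdorff abelian paratopological group;
\item $X$ embeds into a first countable Hausdorff paratopological group;
\item $X$ embeds into a first countable Hausdorff topological monoid with open shifts;
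\item $X$ is quasi-metrizable and submetrizable.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Ra(2)\Ra(3)$ are trivial, and $(3)\Ra(4)$ follows from Theorem~\ref{t:mon}(1).

$(4)\Ra(1)$: Let $q\le1$ be a quasi-metric generating the topology of $X$. The group $E$ of bounded functions $X\to\IR$ is a first countable paratopological group in the topology generated by the quasi-pseudometric $(f,g)\mapsto\sup_z\max\{0,g(z)-f(z)\}$. The map $x\mapsto q(\cdot,x)$ is an isometric embedding of $(X,q)$ into $E$. Now apply Lemma~\ref{l:closed}.
\end{proof}

A related earlier result is due to Pyrch and Ravsky \cite{PR}: the free (abelian) paratopological group over $X$ has a weaker metrizable, or quasi-metrizable, topology if and only if $X$ has one.

\begin{theorem}\label{t:R}
For a non-empty space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to a closed subspace of a first countable regular abelian paratopological group;
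\item $X$ embeds into a first countable regular paratopological group;
\item $X$ embeds into a first countable regular topological monoid with open shifts;
\item the topology of $X$ is generated by a sup-continuous quasi-metric;
\item $X$ embeds into $E_\kappa$, where $\kappa$ is the density of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again $(1)\Ra(2)\Ra(3)$ are trivial. Restrictions of sup-continuous quasi-metrics are sup-continuous, so $(3)\Ra(4)$ follows from Theorem~\ref{t:mon}(2). Proposition~\ref{p:sup}(2) gives $(4)\Ra(5)$. Finally, $E_\kappa$ is submetrizable by Theorem~\ref{t:mon}(1), so $(5)\Ra(1)$ follows from Lemma~\ref{l:closed}.
\end{proof}

Together with Proposition~\ref{p:sup}(1) this yields:

\begin{corollary}\label{c:com}
Each first countable regular paratopological group is cometrizable and is homeomorphic to a closed subspace of a first countable regular abelian paratopological group.
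\end{corollary}

Gruenhage \cite{Gr} proved under PFA that a cometrizable space has a countable network if and only if it contains neither an uncountable discrete subspace nor a copy of an uncountable subspace of the Sorgenfrey line. Todor\v cevi\'c \cite[8.5]{Tod} showed that the Open Coloring Axiom (OCA) suffices. This leads to a metrization theorem.

\begin{corollary}\label{c:OCA}
Under OCA, a first countable regular paratopological group is separable and metrizable if and only if it contains neither an uncountable discrete subspace nor a copy of an uncountable subspace of the Sorgenfrey line.
\end{corollary}

\begin{proof}
Necessity is clear. If there are no such subspaces, then by Corollary~\ref{c:com} the group has a countable network $\mathcal N$. For a countable base $\U$ of open neighborhoods of $e$, the sets $NU$ with $N\in\mathcal N$ and $U\in\U$ form a countable base of the topology.
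\end{proof}

The regular case cannot be obtained from the Hausdorff case by adding a separation axiom.

\begin{example}
There is a zero-dimensional quasi-metrizable submetrizable space $X$ which embeds into no first countable regular paratopological group.
\end{example}

\begin{proof}
Let $B$ be a Bernstein subset of the Cantor set $K$. It stays dense in $K$ after the removal of any countable set. So we can recursively choose disjoint copies $Z_\xi\subset B$, $\xi<\w_1$, of the ordinal space $\w^2+1$. Let $z_\xi$ be the top point of $Z_\xi$, and let $S_\xi$ consist of $z_\xi$ and the isolated points of $Z_\xi$.

Let $X$ be $K$ with the topology whose base consists of the clopen sets $O\subset K$, the sets $O\cap S_\xi$, and the singletons of $B\setminus\{z_\xi:\xi<\w_1\}$. All these sets are closed in $X$, so $X$ is zero-dimensional. It is clearly submetrizable. The base is a union of disjoint families $\mathcal B_n$, $n\in\w$, so the topology is generated by the quasi-metric
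$$q(x,y)=\sup\big(\{0\}\cup\{2^{-n}:\mbox{some member of $\mathcal B_n$ contains $x$ but not $y$}\}\big).$$

Let $d$ be any continuous metric on $X$. The discontinuity points of the identity map $K\to(X,d)$ form an $F_\sigma$-subset of $K$ contained in $B$. This set is countable and hence misses some $Z_\xi$. Then each $d$-closed neighborhood of $z_\xi$ in $X$ meets $Z_\xi\setminus S_\xi$, and so is not contained in $S_\xi$. Thus $X$ is not cometrizable, and Corollary~\ref{c:com} applies.
\end{proof}

\begin{problem}
Does each Tychonoff quasi-metrizable cometrizable space embed into a first countable regular paratopological group?
\end{problem}

\section{Two paratopological groups}\label{s5}

For a countable set $I$ let $\dZ^I$ be the group $\IZ^I$ with the shift-invariant topology whose base at zero consists of the sets
$$W_F=\{x\in\IZ^I:x\le0,\ x|F=0\},\qquad F\subset I\mbox{ finite}.$$
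These sets are submonoids which are closed in the weaker product topology. So $\dZ^I$ is a zero-dimensional first countable abelian paratopological group. It is a relative of the group ${\uparrow}\IZ^\kappa$ from \cite{BRs}. Similar refinements of the topology of $\w^\w$ are used in \cite{Tod}.

\subsection{A first countable paratopological group which is not subparacompact}
Let $P$ be the subspace $\w^\w$ of $\dZ^\w$. A neighborhood base at $z\in P$ is formed by the open sets $[z,n]=\{y\in P:y\le z,\ y|n=z|n\}$, $n\in\w$. We call a set $D\subset P$ {\em cofinal above} $s\in\w^n$ if for each $f\in P$ there is $z\in D$ with $z|n=s$ and $z(i)\ge f(i)$ for all $i\ge n$.

\begin{lemma}\label{l:dom}
For any sets $D_s\subset P$, $s\in\w^{<\w}$, there is a function $h:\w^{<\w}\to\w$ with the following property: if $z\in D_{z|n}$ and $z(i)\ge h(z|i)$ for all $i\ge n$, then $D_{z|n}$ is cofinal above $z|n$.
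\end{lemma}

\begin{proof}
If $D_s$ is not cofinal above $s$, let $f_s\in P$ witness this. Otherwise let $f_s=0$. For $t\in\w^i$ put $h(t)=\max_{n\le i}f_{t|n}(i)$. A point $z$ as in the statement satisfies $z(i)\ge f_{z|n}(i)$ for all $i\ge n$, so $f_{z|n}$ is not a witness.
\end{proof}

\begin{theorem}\label{t:cov}
Let $G$ be the subgroup of $\dZ^{\w\times\w}$ consisting of the functions $x$ such that all but finitely many rows $x(j,\cdot)$ have finite support. The zero-dimensional first countable abelian paratopological group $G$ is
\begin{enumerate}
\item not weakly submetalindel\"of, and hence not subparacompact;
\item not countably metacompact;
\item not a $D$-space.
\end{enumerate}
\end{theorem}

\begin{proof}
The non-negative functions supported in the row $j=0$ form a closed copy of $P$ in $G$. So in (1) and (3) it suffices to consider $P$.
\smallskip

1. Let $\bigcup_k\V_k$ be an open refinement of the cover $\{[z,0]:z\in P\}$. For $s\in\w^n$ let $D^k_s$ be the set of $z\in P$ such that $[z,n]$ lies in a member of $\V_k$. Let $h_k$ be given by Lemma~\ref{l:dom} for the family $(D^k_s)_s$. Define $x\in P$ recursively by $x(i)=\max_{k\le i}h_k(x|i)$.

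Suppose that $x\in\bigcup\V_k$. Then $x\in D^k_{x|n}$ for some $n\ge k$, so $D^k_{x|n}$ is cofinal above $x|n$. Take any sequence $(V_j)_{j\in\w}$ in $\V_k$ and choose $g_j\in P$ with $V_j\subset[g_j,0]$. There is $z\in D^k_{x|n}$ such that $z|n=x|n$ and $z(i)>\max\{x(i),g_0(i),\dots,g_i(i)\}$ for $i\ge n$. A member of $\V_k$ containing $[z,n]$ contains both $x$ and $z$, and hence differs from all the $V_j$. So for each $k$ the point $x$ lies either in no member of $\V_k$ or in uncountably many.
\smallskip

2. Let $F_k$ be the set of $x\in G$ such that some row $x(j,\cdot)$ with $j\ge k$ has infinitely many positive entries. If $y\le x$ and $x\notin F_k$, then $y\notin F_k$. So the sets $F_k$ are closed. They decrease and have empty intersection. Given open sets $O_k\supset F_k$, we show that $\bigcap_kO_k\ne\emptyset$.

For a function $z:\w\to\w\cup\{\w\}$ taking the value $\w$ at most once, let $\chi_z\in G$ be the characteristic function of $\{(j,i):i<z(j)\}$. It is enough to prove that each $s\in\w^l$ with $l\ge k$ has a proper extension $s'\in\w^{<\w}$ such that $\chi_x\in O_k$ for all $x\in P$ extending $s'$. Indeed, applying this successively for $k=0,1,\dots$ we get $x\in P$ with $\chi_x\in\bigcap_kO_k$.

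For $z\in P$ let $z^*$ be obtained from $z$ by changing $z(l)$ to $\w$. Then $\chi_{z^*}\in F_k$. For $t\in\w^n$ put
$$D_t=\{z\in P:G\cap(\chi_{z^*}+W_{n\times n})\subset O_k\}.$$
Each $z\in P$ belongs to $D_{z|n}$ for all large $n$. Take $h$ from Lemma~\ref{l:dom} and extend $s$ by the rule $z(i)=h(z|i)$ for $i\ge l$. The lemma gives $n>l$ and an extension $t\in\w^n$ of $s$ such that $D_t$ is cofinal above $t$.

Let $s'$ be obtained from $t$ by changing $t(l)$ to $n$. Given $x\in P$ extending $s'$, choose $y\in D_t$ with $y|n=t$ and $y(j)\ge x(j)$ for $j\ge n$. Then $\chi_x\le\chi_{y^*}$, and these two functions agree on $n\times n$. Hence $\chi_x\in O_k$.
\smallskip

3. Suppose that $P=\bigcup_{z\in D}[z,0]$ for a discrete set $D$. For $s\in\w^n$ the set $\{z\in D:z|n=s,\ [z,n]\cap D=\{z\}\}$ is an antichain for $\le$. So $D$ is a union of antichains $A_n$, $n\in\w$.

There is $n$ such that each $f\in P$ is majorized on $[n,\infty)$ by a member of $A_n$. Otherwise, choose a counterexample $f_n$ for every $n$; then no member of $D$ majorizes the function $i\mapsto\max_{n\le i}f_n(i)$. For such an $n$ choose $z_0,z_1,\ldots\in A_n$ with $z_j<z_{j+1}$ on $[n,\infty)$. By Dickson's lemma, $z_i|n\le z_j|n$ for some $i<j$. Then $z_i\le z_j$ and $z_i\ne z_j$, which is impossible in an antichain.
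\end{proof}

\subsection{A separable first countable paratopological group with no weaker metrizable semigroup topology}
We use a variant of the generalized Heisenberg groups, which are familiar from the theory of minimal topological groups \cite{Meg}.

Let $A$ be the countable group of finitely supported functions $\w\to\IQ$ with the norm $\|a\|=\sum_i|a(i)|$, and put $\langle t,a\rangle=\sum_it(i)a(i)$. Let $B$ be the subgroup of bounded functions in $\dZ^\w$. For $x\in B$ and $a\in A$ write $2^xa=(2^{x(i)}a(i))_{i\in\w}$. Give $\IQ$ its usual topology, and let $G$ be the product space $A\times B\times A\times\IQ$ with the operation
$$(t,x,a,c)(t',x',a',c')=\big(t'+2^{x'}t,\ x+x',\ a+2^xa',\ c+c'+\langle t,a'\rangle\big).$$
This is the group of block matrices $\left(\begin{smallmatrix}1&t&c\\0&2^x&a\\0&0&1\end{smallmatrix}\right)$.

\begin{theorem}\label{t:mat}
The group $G$ has the following properties:
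\begin{enumerate}
\item it is a zero-dimensional, first countable, separable (and hence $\w$-narrow) paratopological group;
\item no continuous homomorphism of $G$ to a $T_0$ paratopological group with a countable network is injective;
\item $G$ admits no continuous isomorphism onto a metrizable paratopological group or onto a Hausdorff second countable one.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The pairing $\langle\cdot,\cdot\rangle$ is continuous. So is the map $(x,a)\mapsto2^xa$. Indeed, if $x'\le x$ and $x'$ agrees with $x$ on the support of $a$, then
$$\|2^{x'}a'-2^xa\|=\|2^{x'}(a'-a)\|\le2^{\max x}\|a'-a\|.$$
Hence the multiplication of $G$ is continuous. The eventually constant functions are dense in $B$, since a tail of $x\in B$ can be replaced by $\min x$. So all four factors of $G$ are zero-dimensional, first countable and separable.
\smallskip

2. Denote by $T(t)$, $D(x)$, $S(a)$, $C(c)$ the elements of $G$ whose first, second, third or fourth coordinate, respectively, is as indicated and whose other coordinates vanish. Then
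$$D(x)S(a)D(-x)=S(2^xa)\quad\mbox{and}\quad T(t)S(a)T(-t)S(-a)=C(\langle t,a\rangle).$$
Let $\varphi:G\to H$ be a continuous homomorphism to a $T_0$ paratopological group with a countable network $\mathcal N$, and let $W$ be an open neighborhood of the unit of $H$. Choose $n\in\IN$ such that $\varphi T(a),\varphi S(a)\in W$ whenever $\|a\|\le2^{-n}$.

For each $x\in\{0,2n\}^\w\subset B$ choose $N_x\in\mathcal N$ with $\varphi D(x)\in N_x\subset\varphi D(x)W$. There are distinct $x,y$ with $N_x=N_y$. Then $\varphi D(y-x)$ and $\varphi D(x-y)$ both belong to $W$. By symmetry we can assume that $y(i)-x(i)=2n$ for some $i$. Let $a\in A$ be equal to $2^{-n}$ at $i$ and to zero elsewhere, and let $t=\pm a$. Then $\langle t,2^{y-x}a\rangle=\pm1$, so
$$C(\pm1)=T(t)\,D(y-x)S(a)D(x-y)\,T(-t)\,D(y-x)S(-a)D(x-y).$$
Thus $\varphi C(\pm1)\in W^8$. Since $W$ was arbitrary, both $\varphi C(1)$ and its inverse lie in every neighborhood of the unit. By the axiom $T_0$, the element $C(1)$ lies in the kernel of $\varphi$.
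\smallskip

3. A metrizable continuous image of the separable space $G$ is second countable. So (3) follows from (2).
\end{proof}

\section{Two quasitopological groups}\label{s6}

By \cite{BRs}, each Hausdorff paratopological group is functionally Hausdorff and satisfies $sm(G)\le\chi(G)$, where $\chi$ is the character. In this section we show that both statements fail for Moore quasitopological groups. The two examples are Boolean groups, and we construct them simultaneously. The passage from the first to the second adapts the classical scheme for spaces with only constant continuous functions, see \cite{Hew}, \cite{Arm}.

\subsection{The construction}
Fix an uncountable cardinal $\kappa$ and a family $\C$ of countably infinite subsets of $\kappa$ such that each countable subset of $\kappa$ lies in a member of $\C$. For $\kappa=\w_1$ let $\C$ consist of the infinite countable ordinals.

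We define a graph $\Gamma$ with three kinds of vertices. Each vertex $v$ has a {\em height} $h(v)\in\IZ$ and a {\em weight} in $\w$.
\begin{itemize}
\item A {\em point} is a pair $(j,\xi)\in\IZ\times\kappa$. It has height $j$ and weight $|j|$. We put $L_j=\{j\}\times\kappa$.
\item A {\em center} is a triple $\gamma=(j,C,n)\in\IZ\times\C\times\w$. It has height $j$ and weight $|j|+n$. We put $n_\gamma=n$ and fix a one-to-one enumeration $(\gamma_k)_{k\ge n}$ of the set of points $\{j,j+1\}\times C$.
\item A {\em link} is a pair $(\gamma,k)$, where $\gamma$ is a center and $k\ge n_\gamma$. It has height $h(\gamma)$ and weight $|h(\gamma)|+k$.
\end{itemize}
Each link $p=(\gamma,k)$ is joined to the center $\gamma$ and to the point $\gamma_k$, and there are no other edges. To these two edges we assign the intervals of integers
$$I(\{p,\gamma\})=\{k\}\quad\mbox{and}\quad I(\{p,\gamma_k\})=[n_\gamma,k].$$

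For a set $V$ let $B(V)$ be the Boolean group with basis $V$. For $w\in B(V)$ let $\supp(w)$ be the finite subset of $V$ with sum $w$.
\smallskip

{\em The group $G_\kappa$.} Let $V$ and $E$ be the sets of vertices and edges of $\Gamma$, and put $G_\kappa=B(V)$. For $e\in E$ let $\partial e$ be the sum of the two ends of $e$. We regard $\Gamma$ as a single {\em block} of {\em rank} $0$.
\smallskip

{\em The group $H_\kappa$.} Put $H^0=\{0\}$. Given $H^r$, take for each $g\in H^r$ a new copy $\Gamma_{r,g}$ of $\Gamma$, called a {\em block} of {\em rank} $r$, with vertex set $V_{r,g}$. Put $H^{r+1}=H^r\oplus\bigoplus_{g\in H^r}B(V_{r,g})$. Then $H_\kappa=\bigcup_{r\in\w}H^r$ equals $B(V)$, where $V$ is the set of vertices of all blocks. The rank of a vertex is the rank of its block.

The set $E$ now consists of the edges of all blocks, with $I$ and $\partial$ as above, and of one additional element $e_v$ for each point or center $v\in V$. We call $e_v$ the {\em anchor} at $v$. For $v\in V_{r,g}$ we put
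$$I(e_v)=\{|h(v)|\},\qquad\partial e_v=\begin{cases}v&\mbox{if $h(v)\le0$,}\\ v+g&\mbox{if $h(v)>0$.}\end{cases}$$
Note that all vertices in $\supp(g)$ have rank less than $r$.
\smallskip

{\em The topology.} Let $X$ be either $G_\kappa$ or $H_\kappa$. For a finite set $F\subset E$ put $\partial F=\sum_{e\in F}\partial e$. For $m\ge2$ call $F$ {\em $m$-sparse} if $I(e)\subset[m,\infty)$ for all $e\in F$ and the distance between $I(e)$ and $I(e')$ is at least $m$ for all distinct $e,e'\in F$. The sets
$$U_m=\{\partial F:F\subset E\mbox{ is $m$-sparse}\},\qquad m\ge2,$$
decrease and contain $0=\partial\emptyset$. If $F$ is $m$-sparse and its intervals lie in $[0,l]$, then $\partial F+U_{l+m}\subset U_m$. Hence the sets $w+U_m$ form a base of open neighborhoods at $w$ for a shift-invariant topology on $X$. As the inversion is the identity map, $X$ is a first countable quasitopological group. If $\kappa=\w_1$, then $|X|=\w_1$.

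\subsection{Regularity and developability}
The main step is the computation of closures.

\begin{lemma}\label{l:cl}
Let $m\ge4$. Then $\overline{U_m}=U_m$ in $G_\kappa$, and $\overline{U_m}\subset U_{m-2}$ in $H_\kappa$.
\end{lemma}

\begin{proof}
Let $w\in\overline{U_m}$. Going down through the ranks, we can enlarge $\supp(w)$ to a finite set $T\subset V$ such that
\begin{itemize}
\item[(a)] together with any link, $T$ contains its two neighbors;
\item[(b)] (for $H_\kappa$) if $T$ meets $V_{r,g}$, then $\supp(g)\subset T$.
\end{itemize}
Choose $M\ge m$ such that
\begin{itemize}
\item[(c)] all vertices of $T$ have weight at most $M-2$;
\item[(d)] if a center $\gamma$ and the point $\gamma_k$ both belong to $T$, then $k<M$.
\end{itemize}
Since $w+U_M$ meets $U_m$, we have $w=\partial F+\partial F'$ for an $m$-sparse set $F$ and an $M$-sparse set $F'$. Their symmetric difference $D$ satisfies $\partial D=w$.

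By a {\em component} we mean a connected component of the graph on $V$ formed by the edges that belong to $D$. For a component $Q$ let $D_Q$ consist of its edges and of the anchors $e_v\in D$ with $v\in Q$. Thus $w=\sum_Q\partial D_Q$. The {\em degree} of a vertex $v$ is the number of edges of $D$ at $v$, increased by one if $e_v\in D$. A link is {\em full} if both of its edges belong to $D$.

\begin{claim}\label{cl1}
Each center is adjacent to at most one full link. Each component contains at most one point, and the heights of its vertices differ by at most one.
\end{claim}

If the links $(\gamma,k)$ and $(\gamma,k')$ with $k<k'$ were full, then $k$ would lie in the intervals $\{k\}$, $[n_\gamma,k]$, $[n_\gamma,k']$ of three distinct members of $F\cup F'$. This is impossible, as $F$ and $F'$ are sparse. A simple path between two points would pass through a center and two of its full links, so a component contains at most one point. If it contains a point $\alpha$, then its other vertices are centers $\gamma$ with $\alpha\in\{\gamma_k\}_{k\ge n_\gamma}$ and links of such centers. All of them have height $h(\alpha)-1$ or $h(\alpha)$. If it contains no point, then all its vertices have the same height. This proves Claim~\ref{cl1}.
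\smallskip

Each anchor $e_v\in D$ has $|h(v)|\ge m\ge4$. So in a component with an anchor all heights have the same sign. Further, the number of anchors in $D_Q$ has the same parity as the sum of the degrees in $Q$. Therefore, in the case of $H_\kappa$, for a component $Q\subset V_{r,g}$ we get
$$\partial D_Q=\e_Q\,g+\sum_{v\in Q}\deg(v)\,v,$$
where $\e_Q\in\{0,1\}$, and $\e_Q=0$ if all degrees in $Q$ are even. For $G_\kappa$ the same formula holds without the first term.

\begin{claim}\label{cl2}
Each vertex of odd degree belongs to $T$.
\end{claim}

For $G_\kappa$ this follows from $\supp(w)\subset T$. For $H_\kappa$, suppose that $v\notin T$ has odd degree and has the largest rank among such vertices. Since $v\notin\supp(w)$, there is a component $Q\subset V_{r,g}$ with $\e_Q=1$ and $v\in\supp(g)$. This component has a vertex of odd degree, whose rank $r$ exceeds the rank of $v$. That vertex belongs to $T$, so $v\in T$ by (b). This contradiction proves Claim~\ref{cl2}.
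\smallskip

It follows that $\partial D_Q=0$ for each component disjoint from $T$. Now fix a component $Q$ that meets $T$. By (c) and Claim~\ref{cl1}, $|h(v)|<M$ for all $v\in Q$. So the anchors of $D_Q$ belong to $F$. Since $F$ is $m$-sparse, $D_Q$ contains at most one anchor. By (c), the edges of $D_Q$ at links from $T$ also belong to $F$.

Call the links in $Q\setminus T$ {\em outer}. If there are none, then $D_Q\subset F$ and we put $F_Q=D_Q$.

Assume that outer links exist. An outer link $p=(\gamma,k)$ has positive even degree and hence is full. So $\gamma_k$ is the unique point $\alpha$ of $Q$. The intervals of both edges of $p$ contain $k$, so one of these edges belongs to $F'$, and $k\ge M$. There are two types of outer links.
\begin{itemize}
\item[(i)] $\gamma\in T$. Then the interval $[n_\gamma,k]$ of the edge $\{p,\alpha\}$ contains $M-1$, so this edge belongs to $F$. Hence there is at most one outer link of this type. If it exists, then $\alpha\notin T$ by (d).
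\item[(ii)] $\gamma\notin T$. By (a), no link adjacent to $\gamma$ lies in $T$. So by Claim~\ref{cl1}, $\{p,\gamma\}$ is the only edge of $D$ at $\gamma$. Since the degree of $\gamma$ is even, $e_\gamma\in D$. Hence there is at most one outer link of this type.
\end{itemize}
Thus the edges at the outer links form a path $\pi$, of length two or four, whose ends are points or centers. We claim that $e_v\in D$ for one of its ends $v$. If there is a link of type (ii), this has just been shown. Otherwise the only outer link is of type (i), and $\alpha\notin T$. By (a), exactly one edge of $D$ ends at $\alpha$. Since the degree of $\alpha$ is even, $e_\alpha\in D$.

Let $v'$ be the other end of $\pi$. The heights of $v$ and $v'$ differ by at most one and have the same sign. Hence
$$\partial\pi+\partial e_v=v+v'+\partial e_v=\partial e_{v'}.$$
Let $F_Q$ be obtained from $D_Q$ by deleting the edges of $\pi$ and replacing $e_v$ by $e_{v'}$. Then $\partial F_Q=\partial D_Q$.

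Finally, let $F^*$ be the union of the pairwise disjoint sets $F_Q$ over all components that meet $T$. Then $\partial F^*=w$. The set $F^*$ arises from a subset of $F$ by replacing some anchors with anchors whose intervals are shifted by at most one. So $F^*$ is $(m-2)$-sparse and $w\in U_{m-2}$. In $G_\kappa$ there are no anchors and hence no outer links. In this case $F^*\subset F$ and $w\in U_m$.
\end{proof}

For $N\ge2$ let $X_N$ be the subgroup of $X$ generated by the vertices of weight less than $N$.

\begin{lemma}\label{l:Moore}
The space $X$ is Moore, and each $X_N$ is closed and discrete in $X$.
\end{lemma}

\begin{proof}
First we show that $X_N\cap U_N=\{0\}$. Given a non-empty $N$-sparse set $F$, take a block of the largest rank among those containing an edge or an anchor from $F$. Members of $F$ from other blocks contribute no vertex of this block to $\partial F$. If $F$ contains an edge of this block, at a link $(\gamma,k)$, then $k\ge N$ and the other edge of the link is not in $F$. So the link belongs to $\supp(\partial F)$. Otherwise $F$ contains an anchor $e_v$ of this block, and then $v\in\supp(\partial F)$ and $|h(v)|\ge N$. In both cases $\partial F\notin X_N$.

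Since $X=\bigcup_NX_N$, we get $\bigcap_NU_N=\{0\}$. So $X$ is a $T_1$-space, and it is regular by Lemma~\ref{l:cl}. For $z\in X$ let $\nu(z)$ be the least $N\ge2$ with $z\in X_N$. The neighborhood $z+U_{\max\{N,\nu(z)\}}$ contains no element of $X_N\setminus\{z\}$. This shows that $X_N$ is closed and discrete. It also shows that the star of $w\in X_N$ with respect to the cover $\{z+U_{\max\{N,\nu(z)\}}:z\in X\}$ equals $w+U_N$. So these covers witness that $X$ is Moore.
\end{proof}

The next lemma is the obstruction to submetrizability.

\begin{lemma}\label{l:diag}
Let $j\in\IZ$ and let $L=L_j\cup L_{j+1}$ be taken in any block.
\begin{enumerate}
\item For each open neighborhood $W$ of the diagonal of $X\times X$ there is a countable set $S$ such that $(L\setminus S)^2\subset\overline W$.
\item Each continuous map of $X$ to a metric space is constant on $L\setminus S$ for some countable set $S$.
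\end{enumerate}
\end{lemma}

\begin{proof}
1. For $m\ge2$ call a pair $(\alpha,\beta)\in L^2$ {\em $m$-bad} if $(\alpha+U_m)\times(\beta+U_m)$ misses $W$. Suppose that there is an infinite sequence of $m$-bad pairs, no two of which have a common point. Choose $C\in\C$ such that all their points lie in $\{j,j+1\}\times C$, and consider the center $\gamma=(j,C,m)$. Take $l\ge m$ with $(\gamma+U_l)^2\subset W$. One of our pairs has the form $(\gamma_k,\gamma_{k'})$ with $k,k'\ge l$. The two edges of the link $p=(\gamma,k)$ show that $p\in(\gamma_k+U_m)\cap(\gamma+U_l)$. The same holds for $p'=(\gamma,k')$ and $\gamma_{k'}$. Then $(p,p')\in W$, so the pair is not $m$-bad, a contradiction.

Thus for each $m$ a maximal family of disjoint $m$-bad pairs is finite. Let $S$ consist of the points of all pairs from these families. By maximality, a pair from $(L\setminus S)^2$ is not $m$-bad for any $m$, and so belongs to $\overline W$.
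\smallskip

2. Given a continuous map $f$ to a metric space $(Y,d)$, apply the first item to the sets $\{(x,y):d(f(x),f(y))<1/n\}$, $n\in\IN$.
\end{proof}

\subsection{A zero-dimensional Moore quasitopological group which is not submetrizable}

\begin{theorem}\label{t:G}
For each uncountable cardinal $\kappa$:
\begin{enumerate}
\item $G_\kappa$ is a zero-dimensional Moore (and hence first countable Tychonoff) Boolean quasitopological group, of cardinality $\w_1$ if $\kappa=\w_1$;
\item $sm(G_\kappa)\ge\overline\Delta(G_\kappa)\ge\kappa$, so $G_\kappa$ is not submetrizable and has no regular $G_\delta$-diagonal;
\item $G_\kappa$ is not Dieudonn\'e complete.
\end{enumerate}
\end{theorem}

\begin{proof}
1. This follows from Lemmas~\ref{l:cl} and \ref{l:Moore}.
\smallskip

2. Take fewer than $\kappa$ open neighborhoods of the diagonal. The union of the countable sets assigned to them by Lemma~\ref{l:diag}(1) for $j=0$ has cardinality less than $\kappa$. Any two distinct points of $L_0$ outside this union form a pair lying in the closures of all these neighborhoods.
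\smallskip

3. By Lemma~\ref{l:diag}(2), the cocountable subsets of $L_0$ generate a filter which is Cauchy for every continuous pseudometric. This filter does not converge, because $L_0\subset X_2$ is closed and discrete.
\end{proof}

\subsection{A Moore quasitopological group with only constant continuous functions}

\begin{theorem}\label{t:rigid}
The group $H_{\w_1}$ is a Moore Boolean quasitopological group of cardinality $\w_1$ on which every continuous real-valued function is constant.
\end{theorem}

\begin{proof}
The space $H_{\w_1}$ is Moore by Lemma~\ref{l:Moore}. Let $f:H_{\w_1}\to\IR$ be continuous. Take any $g\in H_{\w_1}$, choose $r$ with $g\in H^r$, and consider the sets $L_j$ in the block $\Gamma_{r,g}$. By Lemma~\ref{l:diag}(2), for each $j\in\IZ$ the function $f$ takes a single value $c_j$ at all but countably many points of $L_j\cup L_{j+1}$. Since $L_{j+1}$ is uncountable, $c_j=c_{j+1}$. So all the $c_j$ are equal to one number $c$. The anchors show that $L_{-m}\subset U_m$ and $L_m\subset g+U_m$ for every $m\ge2$. By continuity, $f(0)=c=f(g)$.
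\end{proof}

By Lemma~\ref{l:Moore}, both groups of this section are countable unions of closed discrete subgroups, and hence are meager. This suggests:

\begin{problem}
Is each regular first countable Baire semitopological group submetrizable?
\end{problem}

\end{document}
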